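\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\allowdisplaybreaks[1]
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\dd}{\mathbf d}
\newcommand{\pp}{\mathbf p}
\newcommand{\Ch}{\widehat C}
\newcommand{\ch}{\widehat c}
\newcommand{\WW}{\mathcal W}
\newcommand{\PP}{\mathcal P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\la}{\lambda}

\begin{document}
\title[Uniform all-order asymptotics of BGW numbers]
{Uniform all-order and subexponential asymptotics of the Br\'ezin--Gross--Witten numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Guo, Norbury, Yang and Zagier proved that the normalized Br\'ezin--Gross--Witten (BGW)
numbers of genus $g$ equal $1/\pi+O(1/g)$, uniformly in the number of marked points.
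We extend this to a uniform asymptotic expansion to all orders, with the remainder that they
conjectured. We also determine, with uniform relative error $O(1/g)$, the possibly exponentially
small difference between a normalized BGW number and an explicit quotient of gamma functions.
For a fixed number of marked points we obtain the higher corrections to this difference.
The proofs rest on an exact formula, with positive terms, that comes from the KdV hierarchy.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

The \emph{Br\'ezin--Gross--Witten (BGW) numbers} first arose from a unitary matrix integral
\cite{BG,GW}. By a conjecture of Norbury \cite{N}, proved in \cite{CGG}, they are the
intersection numbers
\[
\langle\tau_{d_1}\cdots\tau_{d_n}\rangle^\Theta_g
=\int_{\overline{\mathcal M}_{g,n}}\psi_1^{d_1}\cdots\psi_n^{d_n}\,\Theta_{g,n}\,,
\qquad g=|\dd|+1\,,
\]
where $\dd=(d_1,\dots,d_n)$ and $|\dd|=d_1+\dots+d_n$. Our subject is their size when $g$ is
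large and $n$ is arbitrary. We use the normalization of Guo, Norbury, Yang and Zagier \cite{GNYZ}:
\[
C(\dd):=\frac{2^{2g-1}\prod_j(2d_j+1)!!}{(X(\dd)-1)!}\,
\langle\tau_{d_1}\cdots\tau_{d_n}\rangle^\Theta_g\,,\qquad
X(\dd):=\sum_{j=1}^n(2d_j+1)=2g-2+n\,.
\]
We call $X(\dd)$ the \emph{weight} of $\dd$. Since $C(0,\dd)=C(\dd)$, nothing is lost by
taking $\dd$ to be a \emph{partition}, meaning that all $d_j\ge1$. The weight is then comparable
to $g$.

The main theorem of \cite{GNYZ}, proved with techniques of Aggarwal \cite{Agg}, states that
\begin{equation}\label{old}
C(\dd)=\frac1\pi+O\Bigl(\frac1g\Bigr)
\end{equation}
with an absolute constant. To describe what lies beyond the leading term, put, as in \cite{GNYZ},
\[
\gamma(X):=\frac{\Gamma(\frac X2+1)^2}{\pi\,\Gamma(\frac{X+1}2)\,\Gamma(\frac{X+3}2)}\,,
\qquad \Ch(\dd):=\frac{C(\dd)}{\gamma(X(\dd))}\,,
\]
and let $\pp(\dd)=(p_1,p_2,\dots)$, where $p_r$ is the number of parts of $\dd$ equal to $r$.
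By \cite[Theorem~2]{GNYZ} there are polynomials $\ch_k$ and $c_k$ such that, for a \emph{fixed}
partition $\la$ and $X=X(\la,a)$,
\begin{equation}\label{fixed}
\Ch(\la,a)\sim\sum_{k\ge0}\frac{\ch_k(\pp(\la))}{X^k}\,,\qquad
\pi\,C(\la,a)\sim\sum_{k\ge0}\frac{c_k(\pp(\la))}{X^k}\qquad(a\to\infty)\,.
\end{equation}
One has $\ch_0=c_0=1$, and for $k\ge1$ both polynomials have degree less than $k$ when
$\deg p_r=2r+1$. Degrees of polynomials in $\pp$ will always be understood in this sense.

Two refinements of \eqref{old} are known. Eynard, Garcia-Failde, Giacchetto, Gregori and
Lewa\'nski \cite{EGGGL} obtained an expansion to all orders, but with constants depending on $n$.
Recently C.~Yang and X.~Zhang \cite{YZ} proved the nesting and monotonicity conjectures of
\cite{GNYZ}. In particular $C(g-1)\le C(\dd)\le C(1^{g-1})$, which places $1-\pi C(\dd)$ between
$\frac1{4g}$ and $\frac1{6g}$ up to $O(g^{-2})$. The analogue of \eqref{old} for Witten's
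intersection numbers is proved in \cite{GYZ}. As far as we know, no expansion to all orders that
is uniform in $n$ has been established. One was conjectured in \cite[Section~6, Remark~4]{GNYZ},
and our first theorem proves that conjecture.

\begin{thm}\label{thmuniform}
For every $L\ge0$ there is a constant $K_L$ such that, for all partitions $\dd$ of any length,
with $X=X(\dd)$ and $\pp=\pp(\dd)$,
\begin{equation}\label{uniform}
\biggl|\,\Ch(\dd)-\sum_{k=0}^{L-1}\frac{\ch_k(\pp)}{X^k}\biggr|
\le K_L\,\frac{1+|\ch_L(\pp)|}{X^L}\,.
\end{equation}
The same holds with $\pi C(\dd)$ and $c_k$ in place of $\Ch(\dd)$ and $\ch_k$.
\end{thm}

\noindent The right-hand side is always $O_L(g^{-2L/3})$. The case $L=4$ already improves
\eqref{old} to $C(\dd)=\gamma(2g-2+n)+O(g^{-3})$, and $L=7$ gives, with an absolute constant,
\[
\Ch(\dd)=1-\frac{27p_1}{8X^4}-\frac{27p_1}{4X^5}-\frac{180p_1+1125p_2}{16X^6}
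+O\Bigl(\frac{1+p_1^2+p_2}{X^7}\Bigr)\,.
\]

If all parts of $\dd$ are large, every correction term in \eqref{uniform} vanishes, and
$1-\Ch(\dd)$ can be exponentially small. The next theorem determines it in all cases.
We write $(x)_m=x(x+1)\cdots(x+m-1)$.

\begin{thm}\label{thmsub}
For $n\ge3$, $1\le d_1\le\dots\le d_n$ and $X=X(\dd)$, we have
\begin{equation}\label{sub}
1-\Ch(\dd)=\Bigl(1+O\Bigl(\frac1g\Bigr)\Bigr)\,
\sum_{j=1}^n\frac{(2d_j+1)!!^3}{2^{d_j+1}(d_j+1)!}\,\frac1{(X-2d_j)_{2d_j+2}}
\end{equation}
with an absolute implied constant. For $n=2$ the same holds with only the term $j=1$.
\end{thm}

\noindent This was conjectured in \cite[Section~8]{GNYZ} for fixed $n$ and with $o(1)$ in place
of $O(1/g)$. The approximation is good even in low genus, as the values in \cite[Table~1]{GNYZ} show:
\[
\begin{array}{c|ccc}
\dd&(1,1,1)&(1,1,2)&(1,2,2)\\ \hline
10^4\,(1-\Ch(\dd))&19.57&6.613&2.026\\
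10^4\times\text{the sum in \eqref{sub}}&20.09&6.739&2.055
\end{array}
\]

For the higher corrections to \eqref{sub} we need the functions
\[
W(N;d,X):=\frac{(2d+1)!!^3}{2^{d+1}\,d!}\sum_{j=1}^N\frac{A_j(d)}{d+j}\,
\frac1{(X-2d-j+1)_{2d+2j}}\,.
\]
Here $A_1=1$, $A_2=-\frac12(2d+3)$, $A_3=\frac18(2d+3)(10d+21),\dots$ are the explicit
polynomials, with $\deg A_j\le j-1$, of \cite[Proposition~7]{GNYZ}. That proposition says that
for fixed $d\ge1$
\begin{equation}\label{twopoint}
1-\Ch(d,a)\sim W(\infty;d,X)\in\QQ[[X^{-1}]]\qquad(X=X(d,a)\to\infty)\,.
\end{equation}

\begin{thm}\label{thmhigher}
Fix $n\ge2$ and $N\ge1$, let $1\le d_1\le\dots\le d_n$, and let $X=X(\dd)\to\infty$.
If $n\ge3$, then uniformly for $2d_2+1\ge N$,
\begin{equation}\label{higher}
1-\Ch(\dd)=\bigl(1+O(X^{-N})\bigr)\sum_{j=1}^nW(N;d_j,X)\,.
\end{equation}
For $n=2$ the same holds uniformly with only the term $j=1$.
\end{thm}

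\noindent Both cases were conjectured in \cite[Section~8]{GNYZ}. However, Conjecture~4 there asserts
\eqref{higher} under the weaker hypothesis $2d_1+2d_2\ge N$, and in that form it is false
(Remark~\ref{remcounter}).

All three theorems come from one exact formula. Write $[\ell]=\{1,\dots,\ell\}$ and
$\la_I=(\la_i)_{i\in I}$, and put
\[
\beta(k,X):=\frac{k!\,(X-k)!}{(X+1)!}=\frac{k!}{(X-k+1)_{k+1}}\,.
\]

\begin{thm}\label{thmexact}
To each nonempty partition $\la$ one can attach a function $\WW_\la(X)$ of the integer
$X>h:=X(\la)$, satisfying
\begin{equation}\label{Wbounds}
1-\frac2{X-h+2}\;\le\;\frac{\WW_\la(X)}{2\,C(\la)\,\beta(h,X)}\;\le\;1\,,
\end{equation}
in such a way that for every partition $\la$ of length $\ell$ and every $a\ge1$,
\begin{equation}\label{exact}
1-\Ch(\la,a)=\sum_{\emptyset\ne I\subset[\ell]}\WW_{\la_I}\bigl(X(\la,a)\bigr)\,.
\end{equation}
\end{thm}

\noindent A decomposition over subsets into \emph{formal} series $W_\la(X)$ was introduced in
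\cite[Section~7]{GNYZ}. Theorem~\ref{thmexact} realizes these series by positive functions, and
\eqref{Wbounds} proves the formula for their leading terms conjectured there.

Section~\ref{secrec} collects known facts and derives the recursion that we use.
Theorem~\ref{thmexact} is proved in Section~\ref{secexact}, Theorem~\ref{thmuniform} in
Sections~\ref{secuniform} and~\ref{secpos}, and Theorems~\ref{thmsub} and~\ref{thmhigher} in
Section~\ref{secsub}. Section~\ref{secapp} contains two applications.

\section{Review, and a recursion for BGW numbers}\label{secrec}

The function $\gamma(X)$ tends to $1/\pi$ and satisfies
\begin{equation}\label{gammarec}
\frac{\gamma(X+2)}{\gamma(X)}=1+\frac1{(X+1)(X+3)}\,,\qquad
\pi^2\gamma(X)\,\gamma(X+1)=\frac{X+1}{X+2}\,.
\end{equation}
Hence $\pi\gamma(X)=\prod_{i\ge1}(1-(X+2i)^{-2})$ is increasing for $X\ge0$ and lies between
$1-\frac1{X+2}$ and $1$. From \cite{GNYZ} we take the one-point formula $C(d)=\gamma(2d+1)$, which
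can be written as
\begin{equation}\label{onepoint}
2\,(2d+1)!\;C(d)=\frac{(2d+1)!!^3}{2^{d+1}(d+1)!}\,,
\end{equation}
and the lower bound $C(\dd)\ge C(|\dd|)$ of \cite[Lemma~2]{GNYZ}.

Let $F=\sum\frac1{n!}\langle\tau_{d_1}\cdots\tau_{d_n}\rangle^\Theta_g\,t_{d_1}\cdots t_{d_n}$.
It is known that $e^F$ is a tau-function of the KdV hierarchy (\cite{MMS,DN}; we use the
conventions of \cite[Section~2]{GNYZ}). Thus the series $R_a=(2a+1)!!\,\partial_{t_0}\partial_{t_a}F$
and $u=R_0$ satisfy the classical Lenard recursion (cf.~\cite{Dickey})
\begin{equation}\label{lenard}
R_{a+1}'=\tfrac14R_a'''+2\,u\,R_a'+u'R_a\,,\qquad {}'=\partial_{t_0}\,.
\end{equation}
We use this in place of the Virasoro constraints on which the proof of \eqref{old} is based. Put
\begin{equation}\label{defdelta}
\begin{gathered}
\delta(k,X):=\beta(k,X)-\beta(k,X+2)=\frac{(k+1)!\,(X-k)!\,(2X+4-k)}{(X+3)!}\,,\\
K(k,X):=\delta(k,X)\,\frac{\gamma(X-k)}{\gamma(X+2)}\,.
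\end{gathered}
\end{equation}
In sums over subsets $I$ of the index set of a partition, $J$ denotes the complement of $I$,
and $X_I$ denotes the weight of the parts indexed by $I$.

\begin{lemma}\label{lemrec}
For a partition $\la$ of length $\ell\ge0$, for $a\ge1$ and for $X=X(\la,a)$, we have
\begin{equation}\label{rec}
\Ch(\la,a+1)-\Ch(\la,a)=2\sum_{\emptyset\ne I\subset[\ell]}C(\la_I)\,K(X_I,X)\,\Ch(\la_J,a)\,.
\end{equation}
\end{lemma}

\begin{proof}
Let $\partial_\dd=\prod_j(2d_j+1)!!\,\partial_{t_{d_j}}$ and $C(\emptyset):=C(0)=1/4$.
Since $C(0,\dd)=C(\dd)$, for $r\ge1$ we have
\[
\partial_{t_0}^r\partial_\dd F\big|_{\mathbf t=0}=2^{-2|\dd|-1}\,(X(\dd)+r-1)!\;C(\dd)\,.
\]
Apply $\partial_\la$ to \eqref{lenard}, set $\mathbf t=0$ and multiply by $2^{2|\la|+2a+3}$. This gives
\begin{multline*}
(X+3)!\,\bigl(C(\la,a+1)-C(\la,a)\bigr)\\
=2\sum_{I\subset[\ell]}C(\la_I)\,C(\la_J,a)\,
\bigl(2\,(X_I+1)!\,(X-X_I+1)!+(X_I+2)!\,(X-X_I)!\bigr)\,.
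\end{multline*}
The last bracket equals $(X+3)!\,\delta(X_I,X)$. After division by $(X+3)!$, the term
$I=\emptyset$ is $C(\la,a)/((X+1)(X+3))$. Move it to the left, divide by $\gamma(X+2)$ and
use \eqref{gammarec}.
\end{proof}

The case $\ell=1$ of \eqref{rec} appears in \cite[Section~7]{GNYZ}, where it is deduced from the
two-point formula and used to prove \eqref{twopoint}. Exact formulas for differences of another
kind, namely second differences in fixed genus, are the main tool of \cite{YZ}.

By \eqref{rec}, $\Ch(\la,a)$ is nondecreasing in $a$, and by \eqref{old} it tends to $1$.
So $\gamma(2|\dd|+1)\le C(\dd)\le\gamma(X(\dd))$ for every nonempty partition. In particular,
\begin{equation}\label{Cbounds}
\frac9{32}\le C(\dd)<\frac1\pi\,,\qquad \frac1\pi-C(\dd)\le\frac1{X(\dd)}\,.
\end{equation}

\section{An exact formula for the normalized BGW numbers}\label{secexact}

We shall often use that $\beta(k,X)$ is invariant under $k\mapsto X-k$, decreasing in $k$ for
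$k\le X/2$, and decreasing in $X$. We also need the identity
\begin{equation}\label{betaprod}
\beta(k,X)\,\beta(j,X-k)=\binom{k+j}k^{-1}\,\frac{\beta(k+j,X)}{X-k+1}\,.
\end{equation}
The estimates for sums of inverse binomial coefficients here and below are in the spirit of
\cite[Lemma~3.1]{Agg} and \cite[Lemma~3]{GNYZ}.

\begin{lemma}\label{lemsigma}
For a partition $\la$ of length $\ell\ge1$ and weight $h$, we have
\[
\sigma(\la):=\sum_{\emptyset\ne I\subsetneq[\ell]}\binom h{X_I}^{-1}\le\frac14\,.
\]
\end{lemma}

\begin{proof}
If $j=\min(|I|,|J|)$, then $3j\le X_I\le h-3j$, so
$\binom h{X_I}\ge\binom h{3j}\ge\binom{3\ell}{3j}\ge\binom\ell j^3$. Hence
$\sigma(\la)\le\sum_{j=1}^{\ell-1}\binom\ell j^{-2}\le(\ell-1)/\ell^2\le1/4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmexact}]
Define $\WW_\la$ by induction on the length $\ell$:
\begin{equation}\label{defW}
\begin{aligned}
\WW_\la(X)&:=2\,C(\la)\sum_{i\ge0}K(h,X+2i)-\mathcal R_\la(X)\,,\\
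\mathcal R_\la(X)&:=2\sum_{\emptyset\ne I\subsetneq[\ell]}C(\la_I)
\sum_{i\ge0}K(X_I,X+2i)\,\WW_{\la_J}(X+2i-X_I)\,.
\end{aligned}
\end{equation}
Since $\gamma$ is increasing and the sum of the $\delta(k,X+2i)$ telescopes,
\begin{equation}\label{sumK}
\Bigl(1-\frac1{X-k+2}\Bigr)\beta(k,X)\le\sum_{i\ge0}K(k,X+2i)\le\beta(k,X)\,.
\end{equation}
Assume \eqref{Wbounds} for shorter partitions. Then
$0<\WW_{\la_J}(X+2i-X_I)\le\frac2\pi\beta(X_J,X-X_I)$. So the series in \eqref{defW} converge, and
by \eqref{sumK} and \eqref{betaprod}
\begin{equation}\label{Rbound}
0\le\mathcal R_\la(X)\le\frac4{\pi^2}\,\frac{\sigma(\la)\,\beta(h,X)}{X-h+2}\,.
\end{equation}
As $4\sigma(\la)/\pi^2\le1/\pi^2<2C(\la)$, the bounds \eqref{Wbounds} follow.

To prove \eqref{exact}, sum \eqref{rec} over $a,a+1,\dots$. With $X=X(\la,a)$ this gives
\[
1-\Ch(\la,a)=2\sum_{\emptyset\ne I\subset[\ell]}C(\la_I)\sum_{i\ge0}K(X_I,X+2i)\,\Ch(\la_J,a+i)\,.
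\]
By induction on $\ell$, starting from $\Ch(a)=1$, the last factor equals
$1-\sum_{\emptyset\ne J'\subset J}\WW_{\la_{J'}}(X+2i-X_I)$. Count the $1$ as the term
$J'=\emptyset$. By \eqref{defW}, the terms with a given union $H=I\sqcup J'$ add up to
$\WW_{\la_H}(X)$.
\end{proof}

For $f\in X^{-2}\RR[[X^{-1}]]$ let $Sf$ be the unique element of $X^{-1}\RR[[X^{-1}]]$ with
$(Sf)(X)-(Sf)(X+2)=f(X)$. If a function $\phi$ has the asymptotic expansion $f$, then
$\sum_{i\ge0}\phi(X+2i)$ has the expansion $Sf$, as one sees by truncating $Sf$ and telescoping.
Therefore $\WW_\la$ has an asymptotic expansion
\[
W_\la(X)=2\,h!\,C(\la)\,X^{-h-1}+\cdots\;\in\;\QQ[[X^{-1}]]\,,
\]
and these series satisfy \eqref{defW} with $S$ in place of the sums over $i$. By \eqref{exact} they
are the series $W_\la$ of \cite{GNYZ}. Put $Q_\la(\pp)=\prod_r\binom{p_r}{p_r(\la)}$, so that
$Q_\la(\pp(\dd))$ counts the sets $I$ with $\dd_I=\la$ up to order. Comparing \eqref{exact} with
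\eqref{fixed}, we recover the formulas (cf.~\cite[Proposition~8]{GNYZ})
\begin{equation}\label{chat}
\sum_{k\ge0}\frac{\ch_k(\pp)}{X^k}=1-\sum_{\la\ne\emptyset}Q_\la(\pp)\,W_\la(X)\,,\qquad
\sum_{k\ge0}\frac{c_k(\pp)}{X^k}=\pi\gamma(X)\sum_{k\ge0}\frac{\ch_k(\pp)}{X^k}\,.
\end{equation}

\section{Uniform large genus asymptotics to all orders}\label{secuniform}

In this section we prove Theorem~\ref{thmuniform} with a combinatorial remainder. For a partition
$\dd$ of length $n$ and for $L\ge0$, put
\[
N_L(\dd):=1+\#\{\emptyset\ne I\subset[n]:X_I<L\}\,.
\]
Removing one element from each set shows that $N_{L+1}\le(n+1)N_L\le X(\dd)\,N_L$. The $Q_\la$
with $X(\la)<L$ span the polynomials of degree less than $L$, so every such polynomial is
$O(N_L(\dd))$ at $\pp(\dd)$. Implied constants in this section depend only on $L$. Only finitely
many partitions have a given weight, so we may always assume that $X=X(\dd)\ge4L$.

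\begin{lemma}\label{lemtail}
For $L\ge1$, the sum of $\beta(X_I,X)$ over all $I\subset[n]$ with $L\le X_I\le X-L$ is
$O(N_L(\dd)X^{-L})$.
\end{lemma}

\begin{proof}
For $L\le h<2L$ there are at most $2N_{h+1}\le2X^{h+1-L}N_L$ sets with $\min(X_I,X_J)=h$, and
each contributes $O(X^{-h-1})$. For the remaining sets put $j=\min(|I|,|J|)$. There are $O(X^L)$
of them with $j\le L$, and each contributes $O(X^{-2L-1})$. If $j>L$, then
$2L\le2j\le n\le(X-n)/2$, so
\[
\binom X{X_I}\ge\binom X{3j}\ge\binom nj\binom{X-n}{2j}\ge\binom nj\binom{X-n}{2L}\,.
\]
Together these sets contribute at most $\frac n{X+1}\binom{X-n}{2L}^{-1}=O(X^{-2L})$.
\end{proof}

\begin{prop}\label{propN}
For every $L\ge0$ and all nonempty partitions $\dd$,
\begin{equation}\label{withN}
\Ch(\dd)=\sum_{k<L}\frac{\ch_k(\pp(\dd))}{X^k}+O\Bigl(\frac{N_L(\dd)}{X^L}\Bigr)\,.
\end{equation}
The same holds with $\pi C$ and $c_k$ in place of $\Ch$ and $\ch_k$.
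\end{prop}

\begin{proof}
The second statement follows from the first on multiplying by $\pi\gamma(X)$. We prove
\eqref{withN} by induction on $L$, the case $L=0$ being clear. Write $\dd=(\la,a)$.

\emph{Case 1: $2a+1\ge L$.} Every set $I$ in \eqref{exact} has $X_I\le X-L$. By \eqref{Wbounds}
and Lemma~\ref{lemtail}, the sets with $X_I\ge L$ contribute $O(N_LX^{-L})$. For the other $N_L-1$
sets, $\la_I$ belongs to a finite list, so we can replace $\WW_{\la_I}$ by the terms of $W_{\la_I}$
of order less than $L$, each time with error $O(X^{-L})$. By \eqref{chat} the result is
\eqref{withN}, because partitions of weight at least $L$ do not contribute to $\ch_k$ for $k<L$.

\emph{Case 2: $2a+1<L$.} We use descending induction on $a$, so we assume \eqref{withN} for all
partitions $(\la,a+1)$. Call a function of $\la$ \emph{regular} if it has the form
\[
\sum_{k<L}f_k(\pp(\la))\,X^{-k}+O\bigl(N_L(\la)X^{-L}\bigr)\,,\qquad X=X(\la,a)\,,
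\]
with polynomials $f_k$ of degree less than $L$. A polynomial of degree less than $L$ times a
function of $X$ having an asymptotic expansion in $\RR[[X^{-1}]]$ is regular. Adding a part at most
doubles $N_L$. Hence $\Ch(\la,a+1)$ is regular. By \eqref{rec},
\[
\Ch(\la,a)=\Ch(\la,a+1)-\frac2{\gamma(X+2)}\sum_{I\ne\emptyset}\delta(X_I,X)\,C(\la_I)\,C(\la_J,a)\,.
\]
Since $\delta\le\beta$, the terms with $L\le X_I\le X-L$ are negligible by Lemma~\ref{lemtail}.
In each other term, exactly one of $\la_I$ and $(\la_J,a)$ has weight $h<L$. Put $\mu=\la_I$ in the
first case and $\mu=\la_J$ in the second, and group the terms by the case and by $\mu$. The number
of groups is bounded, and each group consists of $Q_\mu(\pp(\la))$ equal terms.

In such a term the factor $\delta(X_I,X)$ is $\beta(h,X)-\beta(h,X+2)$ or
$\beta(h,X)-\beta(h+2,X+2)$. Either way it is a rational function of $X$ that is $O(X^{-h-1})$.
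One of the two factors $C$ is a constant. The other is $\gamma(X-h)$ times the value of $\Ch$ at a
partition whose multiplicities differ from $\pp(\la)$ by a fixed vector, and to this value we apply
\eqref{withN} with $L'=L-h-1$ in place of $L$. The resulting main terms are regular, since the
polynomials occurring have degree at most $h+L'<L$. The error is
\[
O\bigl(Q_\mu(\pp(\la))\,N_{L'}(\la\smallsetminus\mu)\,X^{-L}\bigr)=O\bigl(N_L(\la)X^{-L}\bigr)\,,
\]
because $Q_\mu N_{L'}$ counts certain pairs of disjoint sets whose union has weight less than $L$,
and each union arises at most $2^L$ times. Thus $\Ch(\la,a)$ is regular.

It remains to identify its coefficients $f_k$. Take $\la=(\nu,m)$ with $\nu$ fixed and
$m\to\infty$. Then $N_L(\la)$ is bounded, and for large $m$ neither $f_k$ nor $\ch_k$ $(k<L)$
involves $p_m$. Comparison with Case~1 for the partition $(\nu,a,m)$ gives
$f_k(\pp(\nu))=\ch_k(\pp(\nu,a))$ for every $\nu$, as required.
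\end{proof}

\section{Positivity of the first coefficients}\label{secpos}

To pass from $N_L$ to $1+|\ch_L|$ we must exclude cancellation in \eqref{chat}. The following
proposition does this.

\begin{prop}\label{proppos}
Let $\la$ have weight $h$ and largest part $r$. For $h\le q\le h+2r$, the coefficients of
$X^{-q-1}$ in $W_\la(X)$ and in $\pi\gamma(X)W_\la(X)$ are positive.
\end{prop}

Until the end of its proof, all functions stand for their formal expansions at infinity.

\subsection{Factorial series}
Let $\PP_a\subset\RR[[Y^{-1}]]$ be the set of series $\sum_{b\ge0}f_b/(Y+a)_b$ with all $f_b\ge0$.
The Borel transform $Y^{-b-1}\mapsto\xi^b/b!$ sends $b!/(Y+a)_{b+1}$ to $e^{-a\xi}t^b$, where
$t=1-e^{-\xi}$. We use three elementary properties (for the classical theory see \cite{Nor}).
\begin{itemize}
\item[(P1)] $\PP_c\subset\PP_a$ for $c\le a$. Indeed, $e^{-c\xi}=e^{-a\xi}(1-t)^{c-a}$.
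\item[(P2)] If $f\in\PP_a$ is $O(Y^{-s})$ and $\phi\in\PP_{a+s}$, then $f\phi\in\PP_a$. Indeed,
$\phi\in\PP_{a+b}$ for $b\ge s$, and $(Y+a)_b(Y+a+b)_i=(Y+a)_{b+i}$. In particular $\PP_a$ is closed
under products.
\item[(P3)] If $f\in\PP_a$ is $O(Y^{-2})$, then $Sf\in\PP_a$. Indeed, $S$ divides the Borel
transform by $1-e^{-2\xi}=t(2-t)$.
\end{itemize}

\begin{lemma}\label{lemgamma}
For $x=Y+c$ the following series belong to $\PP_{c+2}$:
\[
\frac1{\pi\gamma(x)}-1\,,\qquad\frac{\pi\gamma(x)}{x+1}\,,\qquad1-\pi\gamma(x)\,,\qquad
\frac1{2(x+1)}-\bigl(1-\pi\gamma(x)\bigr)\,.
\]
\end{lemma}

\begin{proof}
By \eqref{gammarec} they equal, respectively,
\begin{gather*}
\exp\Bigl(S\sum_{i\ge1}\frac{(x+2)^{-2i}}i\Bigr)-1\,,\qquad\frac1{(x+2)\,\pi\gamma(x+1)}\,,\\
S\,\frac{\pi\gamma(x)}{(x+1)(x+3)}\,,\qquad S\,\frac{1-\pi\gamma(x)}{(x+1)(x+3)}\,.
\end{gather*}
Apply (P1)--(P3) to these four expressions in turn.
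\end{proof}

Write $f\preceq\phi$ if $\phi-f\in\PP_0$. For $f=O(Y^{-1})$ define coefficients $f[i]$ by
$f=\sum_{i\ge0}f[i]\,i!/(Y)_{i+1}$. The series
\[
\beta_h:=\frac{h!}{(Y-1)_{h+1}}=\beta(h,Y+h-2)
\]
has Borel transform $t^h/(1-t)$, so $\beta_h[i]$ is $1$ for $i\ge h$ and $0$ for $i<h$. By (P2),
\begin{equation}\label{divide}
\frac{\beta_h}j-\frac{\beta_h}{Y+j-1}=\frac{h!}{j\,(Y)_h\,(Y+j-1)}\succeq0\qquad(1\le j\le h)\,.
\end{equation}

\begin{lemma}\label{lemK}
Let $k\ge1$, $j\ge0$, $h=k+j$ and $X=Y+h-2$. If $f\in\PP_0$ is $O(Y^{-j})$, then
\begin{equation}\label{chain}
0\preceq\pi\gamma(X-k)\,\delta(k,X)\,f\preceq K(k,X)\,f\preceq\delta(k,X)\,f\,.
\end{equation}
Moreover,
\begin{equation}\label{abel}
S\bigl(\delta(k,X)\,\beta_j\bigr)\preceq\beta(k,X)\,\beta_j=\binom hk^{-1}\frac{\beta_h}{Y+j-1}\,.
\end{equation}
\end{lemma}

\begin{proof}
Put $x=X-k=Y+j-2$, and let a superscript $+$ denote the shift $Y\mapsto Y+2$. We have
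\[
\delta(k,X)=\frac{(k+1)!}{x+1}\cdot\Bigl(2+\frac k{x+2}\Bigr)\cdot\frac1{(x+3)_{k+1}}\,.
\]
The first two factors lie in $\PP_j$, as does $\pi\gamma(x)/(x+1)$, and the third lies in
$\PP_{j+1}$. By (P2), both $\delta f$ and $\pi\gamma(x)\delta f$ lie in $\PP_0$, and they are
$O(Y^{-h-2})$. So for \eqref{chain} it suffices that $1/(\pi\gamma(X+2))-1$ and $1-G$ lie in
$\PP_{h+2}$, where $G=\gamma(x)/\gamma(X+2)$. The first does by Lemma~\ref{lemgamma}. For the
second, $1-G=S(G^+-G)$, and \eqref{gammarec} gives
\[
G^+-G=\frac{\pi\gamma(x)}{x+1}\cdot\frac1{\pi\gamma(X+2)}\cdot\Bigl(2+\frac k{x+3}\Bigr)
\cdot\frac{k+2}{(X+4)^2}\,,
\]
a product of elements of $\PP_{h+2}$.

By summation by parts, the two sides of the inequality in \eqref{abel} differ by
$S\bigl(\beta(k,X+2)(\beta_j-\beta_j^+)\bigr)$. The series $\beta_j-\beta_j^+$ has Borel transform
$t^{j+1}(2-t)/(1-t)$, so it lies in $\PP_0$ and is $O(Y^{-j-2})$. Also
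$\beta(k,X+2)=k!/(x+3)_{k+1}\in\PP_{j+1}$. Now use (P2) and (P3). The equality in \eqref{abel} is
\eqref{betaprod}.
\end{proof}

\subsection{Proofs of Proposition~\ref{proppos} and Theorem~\ref{thmuniform}}

\begin{proof}[Proof of Proposition~\ref{proppos}]
Let $\ell$ be the length of $\la$, let $X=Y+h-2$, and put $w_\mu(Y)=W_\mu(Y+X(\mu)-2)$ for every
$\mu$. Then \eqref{defW} reads $w_\la=2C(\la)\,v-\rho$, where
\[
v=S\,K(h,X)\,,\qquad
\rho=2\sum_{\emptyset\ne I\subsetneq[\ell]}C(\la_I)\;S\bigl(K(X_I,X)\,w_{\la_J}\bigr)\,.
\]

\emph{Step 1: the coefficients of the factorial series.} Lemmas~\ref{lemgamma} and~\ref{lemK}, with
$j=0$, give $0\preceq v\preceq\beta_h$ and
\[
v\succeq S\bigl(\pi\gamma(Y-2)\,\delta(h,X)\bigr)
\succeq\beta_h-\tfrac12\,S\bigl(\delta(h,X)\,\beta_0\bigr)\succeq\beta_h-\tfrac12\,\beta_h\beta_0\,.
\]
The Borel transform of $\beta_h\beta_0$ is the convolution of $e^\xi t^h$ and $e^\xi$, which is
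$(1-t)^{-1}\sum_{s>h}t^s/s$. Hence $v[i]\ge1-\frac12\sum_{h<s\le i}1/s$ for $i\ge h$.

By Lemma~\ref{lemgamma} and (P2), multiplication by $1-\pi\gamma(X)$ preserves $\preceq$ on series
that are $O(Y^{-h-1})$. Together with \eqref{divide} they also give
$(1-\pi\gamma(X))\beta_h\preceq\beta_h/(2h)$. So if $-\beta_h\preceq f\preceq\beta_h$, then
multiplying $f$ by $\pi\gamma(X)$ changes each $f[i]$ by at most $1/(2h)$, and it does not increase
$f[i]$ if $f\succeq0$. Since $\sum_{s=h}^{2h-1}1/s\le\frac13+\frac14+\frac15<\frac45$, we obtain
\begin{equation}\label{vbounds}
\tfrac35<f[i]\le1\qquad\text{for $h\le i\le2h-1$ and $f\in\{v,\ \pi\gamma(X)v\}$.}
\end{equation}

Next we show by induction on $\ell$ that $-\beta_h\preceq w_\la\preceq\beta_h$. The inductive
hypothesis, Lemma~\ref{lemK}, \eqref{divide} with $j=X_J\ge3$, and Lemma~\ref{lemsigma} give
\[
\pm\rho\preceq\frac2\pi\cdot\frac{\sigma(\la)}3\,\beta_h\preceq\frac{\beta_h}{6\pi}\,,
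\]
and $\frac2\pi+\frac1{6\pi}<1$, which closes the induction. By \eqref{vbounds}, for
$h\le i\le2h-1$ both $w_\la[i]$ and $(\pi\gamma(X)w_\la)[i]$ are at least
$\frac9{16}\cdot\frac35-\frac76\cdot\frac1{6\pi}>0$.

\emph{Step 2: passing to powers of $1/X$.} With respect to $X$, the Borel transform of
$i!/(Y)_{i+1}$ is
\[
e^{(h-2)\xi}\,t^i=e^{(h-2-i/2)\xi}\,\bigl(2\sinh\tfrac\xi2\bigr)^i=:\sum_{q\ge i}e_{i,q}\,\xi^q\,.
\]
So for $f=O(Y^{-h-1})$ the coefficient of $X^{-q-1}$ in $f$ is $q!\sum_{i=h}^qf[i]\,e_{i,q}$.
We have $e_{q,q}=1$, and $e_{i,q}\ge0$ if $i\le2h-4$ or if $q-i$ is even. Therefore the only negative
numbers $e_{i,q}$ with $q\le2h-1$ are
\[
e_{2h-3,\,2h-2}=-\tfrac12\,,\qquad e_{2h-2,\,2h-1}=-1\,.
\]
By Step~1 the proposition holds for $q\le2h-3$. This settles the case $\ell\ge2$, where $2r\le h-4$.

Let now $\ell=1$, so that $h=2r+1$ and $\rho=0$, and let $q\in\{2h-2,2h-1\}$. Write
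$\varepsilon=-e_{q-1,q}$ and $E=\sum_{i=h}^qe_{i,q}$. For $f$ as in \eqref{vbounds} we have
$\sum_if[i]e_{i,q}\ge\frac35(E+\varepsilon)-\varepsilon$, so it suffices to show that
$E>2\varepsilon/3$. Taking $f=\beta_h$ shows that $E$ is the coefficient of $\xi^q$ in
\[
e^{c\xi}\bigl(2\sinh\tfrac\xi2\bigr)^h=e^{c\xi}\,\xi^h\Bigl(1+\frac h{24}\xi^2+\cdots\Bigr)\,,
\qquad c=\frac h2-1\,.
\]
Put $U=c^{h-3}/(h-3)!=\prod_{s=1}^{(h-3)/2}c^2/(s(2c-s))$. Each factor is at least $1$, and for
$h\ge7$ the first is at least $25/16$. For $q=2h-2$ we get $E\ge U/2>1/3$. For $q=2h-1$ and $h\ge7$
we get
\[
E\ge U\Bigl(\frac{h-2}{4(h-1)}+\frac h{24}\Bigr)\ge\frac U2>\frac23\,.
\]
The two remaining cases, $q=2h-1$ with $h=3$ or $5$, are read off from \eqref{twopoint}:
\begin{align*}
W_1&=\frac{27}{8X^4}\Bigl(1+\frac2X+\frac{10}{3X^2}+\cdots\Bigr)\,,\\
W_2&=\frac{1125}{16X^6}\Bigl(1+\frac9X+\frac{427}{8X^2}+\frac{525}{2X^3}+\frac{46431}{40X^4}+\cdots\Bigr)\,.
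\end{align*}
The displayed coefficients remain positive after multiplication by
$\pi\gamma(X)=1-\frac1{2X}+\frac5{8X^2}-\frac{11}{16X^3}+\frac{83}{128X^4}-\cdots$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmuniform}]
By Proposition~\ref{propN} it suffices to show that $N_L=N_L(\dd)$ is $O_L(1+|\ch_L(\pp)|)$ and
$O_L(1+|c_L(\pp)|)$. This is clear for $L\le3$, where $N_L=1$. For $L\ge4$ we have
$N_L=1+\sum Q_\la(\pp)$, summed over the nonempty $\la$ of weight less than $L$. Call such a $\la$,
with largest part $r$, \emph{good} if $X(\la)+2r+1\ge L$, and \emph{bad} otherwise.

Let $\la$ be bad, and choose a part $s$ of $\la$ for which $p_s$ is largest. Then
$Q_\la\le p_s^L$. Since $(\la,s)$ still has weight less than $L$,
\[
N_L\ge Q_{(\la,s)}=Q_\la\,\frac{p_s-p_s(\la)}{p_s(\la)+1}\,.
\]
As $p_s(\la)<L$, it follows that $Q_\la=O_L(N_L^{L/(L+1)})$.

If $\la$ is good, the coefficient of $X^{-L}$ in $W_\la$ is positive, by Proposition~\ref{proppos}
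with $q=L-1$. Let $\kappa>0$ be the least of these finitely many coefficients. Then \eqref{chat} gives
\[
-\ch_L(\pp)\ge\kappa\,N_L-O_L\bigl(N_L^{L/(L+1)}\bigr)\,,
\]
so $N_L=O_L(1+|\ch_L(\pp)|)$. For $c_L$, use $\pi\gamma W_\la$ in place of $W_\la$. The constant
term of $c_L$ is absorbed in the error.
\end{proof}

\section{Subexponential asymptotics}\label{secsub}

In this section $k_j=2d_j+1$, so that $3\le k_1\le\dots\le k_n$ and $X=\sum k_j$. We apply
\eqref{exact} with $a=d_n$ and $\la=(d_1,\dots,d_{n-1})$, which has weight $h=X-k_n$.

\subsection{The leading term}

\begin{proof}[Proof of Theorem~\ref{thmsub}]
By \eqref{onepoint}, the $j$th term of the sum in \eqref{sub} is $2C(d_j)\beta(k_j,X)$. For $j<n$ we
have $X-k_j\ge X/2$, so by \eqref{Wbounds} this term equals $\WW_{d_j}(X)(1+O(1/X))$. This settles
the case $n=2$. Let $n\ge3$ and put $B=\sum_j\beta(k_j,X)$, which by \eqref{Cbounds} is comparable to
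the sum in \eqref{sub}.

Consider first $I=[n-1]$. By \eqref{Wbounds} and \eqref{Cbounds},
\[
\WW_\la(X)=2\,C(d_n)\,\beta(k_n,X)+O\Bigl(\frac{\beta(k_n,X)}{\min(k_n,h)}\Bigr)\,.
\]
If $k_n\le h$, then $\beta(k_n,X)\le B/n$ and $k_n\ge X/n$. If $k_n>h$, then
$\beta(h,X)/h=\beta(h-1,X)/(k_n+1)\le2\beta(k_1,X)/X$. In both cases the error is $O(B/X)$.

It remains to show that the sets with $2\le|I|\le n-2$ contribute $O(B/X)$. Put $k=k_1$ and
$M=X/k\ge n\ge4$. For $1\le i\le M/2-1$ we have
\[
\frac{\beta((i+1)k,X)}{\beta(ik,X)}=\prod_{s=0}^{k-1}\frac{(i+1)k-s}{(M-i)k-s}
\le\Bigl(\frac{i+1}{M-i}\Bigr)^k.
\]
So if $j=\min(|I|,n-|I|)$, then $\beta(X_I,X)\le\beta(jk,X)\le\beta(k,X)\,M^k\binom Mj^{-k}$.
There are at most $2\binom nj\le2\binom Mj$ sets with a given $j$. Their total contribution is
therefore at most
\[
2\,\beta(k,X)\sum_{2\le j\le n/2}M\,\biggl(M\Big/\binom Mj\biggr)^{k-1}.
\]
Since $k\ge3$, the term $j=2$ is $M(2/(M-1))^{k-1}=O(M^{-1}(2/3)^k)$. Further terms occur only if
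$M\ge6$. There are fewer than $M$ of them, and each is at most
$M\bigl(6/((M-1)(M-2))\bigr)^{k-1}=O(M^{-3}(3/10)^k)$. So the sum over $j$ is $O(1/(Mk))=O(1/X)$.
\end{proof}

\subsection{Higher corrections}
For integers $k,y\ge1$ put
\[
V(k,y):=2\,\gamma(k)\sum_{i\ge0}K(k,k+y+2i)\,.
\]
Then $0<V(k,y)\le\beta(k,k+y)$ and $\WW_d(X)=V(2d+1,X-2d-1)$.

\begin{lemma}\label{lemsym}
We have $V(k,y)=V(y,k)$.
\end{lemma}

\begin{proof}
For odd $k,y\ge3$ this holds because $V(k_1,k_2)=1-\Ch(d_1,d_2)$. The mixed difference
\begin{align*}
D(k,y)&:=V(k,y)-V(k,y+2)-V(k+2,y)+V(k+2,y+2)\\
&\phantom{:}=2\gamma(k)\,K(k,k+y)-2\gamma(k+2)\,K(k+2,k+y+2)
\end{align*}
is, by \eqref{gammarec} and \eqref{defdelta}, the product of the symmetric function
$\gamma(k)\gamma(y)\beta(k,k+y)/\gamma(k+y)$ and a rational function of $(k,y)$. This rational
function is symmetric at all odd $k,y\ge3$, hence identically. Since $V(k,y)\to0$ as $k+y\to\infty$,
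we have $V(k,y)=\lim_{m\to\infty}\sum_{0\le i,j<m}D(k+2i,y+2j)$, and the lemma follows.
\end{proof}

\begin{lemma}\label{lemtrunc}
Fix $N\ge1$. Uniformly for $d\ge1$, $k=2d+1$ and $y=X-k\ge N$,
\[
\WW_d(X)=W(N;d,X)+O_N\bigl(\beta(k,X)\,y^{-N}\bigr)\,.
\]
\end{lemma}

\begin{proof}
Put
\[
G=\frac{\gamma(y)}{\gamma(X+2)}\,,\qquad G_N=\sum_{j=1}^N\frac{A_j(d)}{(y+2-j)_{j-1}\,(X+4)_{j-1}}\,.
\]
Using \eqref{onepoint} and the identity
\[
(X+j+1)(X+j+2)-(y+2-j)(y+3-j)=2(d+j)(X+y+4)\,,
\]
we find
\begin{equation}\label{diffs}
\begin{aligned}
\WW_d(X)-\WW_d(X+2)&=2\,C(d)\,\delta(k,X)\,G\,,\\
W(N;d,X)-W(N;d,X+2)&=2\,C(d)\,\delta(k,X)\,G_N\,.
\end{aligned}
\end{equation}
Now regard $X$ and $y$ as independent variables, with $d=(X-y-1)/2$. As $\deg A_j\le j-1$, the $j$th
term of $G_N$ is a convergent power series in $(1/X,1/y)$ of order at least $j-1$. So $G-G_\infty$
defines a formal power series in $(1/X,1/y)$, which we write as $\sum a_{ij}X^{-i}(1/y-1/X)^j$.
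By \eqref{twopoint} and \eqref{diffs}, it vanishes under the substitution $y=X-k$ for every odd
$k\ge3$. If $s$ were the least value of $i+2j$ with $a_{ij}\ne0$, then the coefficient of $X^{-s}$
after substitution would be the nonzero polynomial $\sum_{i+2j=s}a_{ij}k^j$, a contradiction.

Thus $G=G_\infty$ as formal series in two variables. By Stirling's and Taylor's formulas,
$G-G_N=O_N(y^{-N})$ for $X>y$ and $y$ large. This extends to all $y\ge N$, where $G$ and $G_N$ are
bounded. Summing \eqref{diffs} over $X,X+2,\dots$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmhigher}]
Put $\eta=\beta(k_1,X)X^{-N}$. By Theorem~\ref{thmexact},
$1-\Ch(\dd)\ge\WW_{d_1}(X)\ge\frac13\beta(k_1,X)$, so errors $O(\eta)$ are admissible.

We first claim that $\WW_{d_j}(X)=W(N;d_j,X)+O(\eta)$ for each $j$ that occurs. If $k_j\le X/2$, this
is immediate from Lemma~\ref{lemtrunc}, and the case $n=2$ follows. Otherwise $n\ge3$, $j=n$ and
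$k_1+N\le h<X/2$. The claim then follows from Lemma~\ref{lemtrunc} and
\[
\beta(h,X)\,h^{-N}\le\beta(h-N,X)\,(X-h)^{-N}\le2^N\eta\,.
\]

It remains to show, for $n\ge3$, that the sets with $|I|\ge2$ in \eqref{exact} contribute
$\WW_{d_n}(X)+O(\eta)$. If $2\le|I|\le n-2$, then $n\ge4$, so $X-k_1\ge\max(3k_2,3X/4)$ and
\[
\frac{\beta(X_I,X)}{\beta(k_1,X)}\le\frac{\beta(k_1+k_2,X)}{\beta(k_1,X)}
\le\Bigl(\frac{2k_2}{X-k_1}\Bigr)^{k_2}
\le\Bigl(\frac23\Bigr)^{k_2-N}\Bigl(\frac{8k_2}{3X}\Bigr)^N=O(X^{-N})\,.
\]
For $I=[n-1]$, the definition \eqref{defW} and Lemma~\ref{lemsym} give
\[
\WW_\la(X)=\Ch(\la)\,V(h,k_n)-\mathcal R_\la(X)=\Ch(\la)\,\WW_{d_n}(X)-\mathcal R_\la(X)\,.
\]
Theorem~\ref{thmexact} gives $0\le1-\Ch(\la)\le\sigma(\la)$, and
$\sigma(\la)\le2^n\binom h{k_1}^{-1}$. Together with \eqref{Rbound}, this bounds
$|\WW_\la(X)-\WW_{d_n}(X)|$ by a constant times
\[
\beta(h,X)\binom h{k_1}^{-1}=\beta(k_1,X)\binom{X-k_1}{k_n}^{-1}.
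\]
This is $O(\eta)$, since $N\le k_n\le X-k_1-N$ and $X-k_1\ge2X/3$.
\end{proof}

\begin{remark}\label{remcounter}
Take $\dd=(1,1,d,d)$ with $d\to\infty$, and $N=4$. The hypothesis $2d_1+2d_2\ge N$ of
\cite[Conjecture~4]{GNYZ} holds. By Theorem~\ref{thmexact}, $1-\Ch(\dd)$ equals
$2\WW_1(X)+\WW_{1,1}(X)$ up to exponentially small terms. By Lemma~\ref{lemtrunc}, the sum in
\eqref{higher} is $2\WW_1(X)(1+O(X^{-4}))$. Since $\WW_{1,1}/(2\WW_1)\sim63\,X^{-3}$ by
\eqref{Wbounds}, formula \eqref{higher} fails in this case.
\end{remark}

\section{Applications}\label{secapp}

Up to explicit factors, the numbers $C(d^n)$ are the coefficients of a formal solution of the $d$th
equation of the Painlev\'e XXXIV hierarchy \cite[Section~9]{GNYZ}. Theorem~\ref{thmsub} describes them
uniformly in both indices.

\begin{cor}
Uniformly for $d\ge1$ and $n\ge2$, with $X=(2d+1)n$,
\[
1-\Ch(d^n)=\Bigl(\frac12\Bigr)^{\delta_{n,2}}\,\frac{2n\,C(d)}{X+1}\binom X{2d+1}^{-1}
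\Bigl(1+O\Bigl(\frac1{nd}\Bigr)\Bigr)\,.
\]
\end{cor}

\noindent This contains the two limiting cases conjectured in \cite{GNYZ}, namely $n\to\infty$ with
$d$ fixed and $d\to\infty$ with $n$ fixed. In the second, Stirling's formula turns it into
\[
1-\Ch(d^n)\sim\Bigl(\frac12\Bigr)^{\delta_{n,2}}\sqrt{\frac{4(n-1)}{\pi nd}}\,
\Bigl(\frac{(n-1)^{n-1}}{n^n}\Bigr)^{2d+1}.
\]

Finally, let $m(g,n)$ and $M(g,n)$ be the least and the greatest value of $C$ on partitions of $g-1$
of length $n$. The next formulas were conjectured at the end of \cite[Section~6]{GNYZ}.

\begin{cor}
Let $X=2g-2+n$ and $d=\lfloor(g-1)/n\rfloor$. For fixed $L\ge1$, uniformly for $1\le n\le g-1$,
\begin{align*}
\gamma(X)-m(g,n)&=\frac{27\,n}{8\pi X^4}+O(g^{-4})\,,\\
\gamma(X)-M(g,n)&=\frac{(2d+1)!!^3}{2^{d+1}\pi\,(d+1)!}\,\frac{(d+1)n-g}{X^{2d+2}}
+O_L\bigl(g^{-\min(2d+2,L)}\bigr)\,.
\end{align*}
\end{cor}

\begin{proof}
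By \cite[Theorem~1.3]{YZ}, $C$ is increasing on the partitions of $g-1$ of length $n$, written with
increasing parts and ordered lexicographically. Hence $m(g,n)=C(1^{n-1},g-n)$ and
$M(g,n)=C(d^p,(d+1)^{n-p})$, where $p=(d+1)n-g+1$. The first formula is \eqref{withN} with $5$ in
place of $L$. If $2d+2\le L$, the second is \eqref{withN} with $2d+3$ in place of $L$: here
$N_{2d+3}=1+p$, and by \eqref{chat} the only correction term is
$\ch_{2d+2}=-2(2d+1)!\,C(d)\,p$. If $2d+2>L$, then $N_L=1$ and \eqref{withN} gives
$\gamma(X)-M(g,n)=O(X^{-L})$, while the main term on the right is at most
$(2d+1)!/X^{2d+1}\le L!/X^L$.
\end{proof}

\end{document}
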